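\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
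\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Finite vector bundles and monodromy groups]{Finite vector bundles and the computation of monodromy groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an algorithm which decides whether a vector bundle on a smooth projective variety in characteristic $0$ becomes trivial on a finite \'etale covering. More generally, we compute the monodromy group of any iterated extension of stable bundles of degree $0$, and in particular of any semistable bundle of degree $0$ on a curve. This group need not be connected or reductive. For a polystable bundle $\cE$ of degree $0$ we also prove that the semisimple part of the Lie algebra of the monodromy group is determined by the endomorphisms of $\cE^{\otimes k}$, where $k$ is an absolute constant. On a fixed variety it can therefore be computed with polynomially many field operations, even when the rank grows.
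\end{abstract}

\maketitle

Mathematics Subject Classification (2020): primary: 14J60, 14Q20; secondary: 14H60, 18M25, 20G05

Keywords: finite vector bundle, \'etale covering, monodromy group, algebraic holonomy, tensor invariants, decidability

\section{Introduction}

Let $X$ be a connected smooth projective variety over an algebraically closed field $K$ of characteristic $0$. Following A.~Weil and M.~V.~Nori, a vector bundle $\cE$ on $X$ is called \emph{finite} if $f(\cE)\cong g(\cE)$ for two different polynomials $f,g$ with nonnegative integer coefficients. Here sums are direct sums and products are tensor products. Thus a line bundle is finite if and only if it is a torsion element of $\Pic(X)$. If a bundle given by equations is finite, one can confirm this by trying all pairs $f,g$. The difficulty is to know when to stop trying. In this paper we solve this decision problem in every rank and every dimension.

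The problem is part of a more general one. Fix a very ample line bundle $\cO_X(1)$ and a point $x\in X(K)$. Degree and stability always refer to $\cO_X(1)$, and stability means slope stability. Following \cite{BP}, we call a vector bundle \emph{lf-graded} if it has a filtration by subbundles whose successive quotients are stable of degree $0$. Polystable bundles of degree $0$ are lf-graded, and so are all semistable bundles of degree $0$ on a curve. An lf-graded bundle $\cE$ generates a Tannakian category. We call its Tannaka dual group
$$G_\cE\subseteq \GL(\cE_x)$$
the \emph{monodromy group} of $\cE$. For a stable bundle it is the algebraic holonomy group of V.~Balaji and J.~Koll\'ar \cite{BK}. Its relation to finiteness is the following.

\begin{theorem}[Nori]\label{nori}
For a vector bundle $\cE$ on $X$ the following are equivalent.
\begin{enumerate}
\item $\cE$ is finite.
\item $\pi^*\cE$ is trivial for some finite \'etale covering $\pi:Y\to X$.
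\item $\cE$ is lf-graded and $G_\cE$ is a finite group.
\end{enumerate}
\end{theorem}

\begin{proof}
This is the description of finite bundles by representations of finite groups in \cite[Section 3]{Nori}, in the case of characteristic $0$.
\end{proof}

Monodromy groups have been determined in particular situations. Balaji and Koll\'ar \cite{BK} give criteria, in terms of symmetric powers, for the group to be large. A.~Kaid and R.~Kasprowitz \cite{KK} treat stable kernel bundles on $\PP^N$. There the group is automatically connected and semisimple, and they identify it from the global sections of tensor powers. We know of no earlier algorithm on an arbitrary variety, or even on an arbitrary curve. Finiteness is also not detected by asking whether the reductions modulo primes are \'etale trivializable: A.~Langer \cite[Section 12]{Langer26} has constructed bundles which are not finite, although their reductions are \'etale trivializable for all large primes.

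The corresponding questions for linear differential equations are settled. M.~F.~Singer \cite{Singer} showed how to decide whether all solutions are algebraic. E.~Compoint and Singer \cite{CS} computed the Galois group of a completely reducible equation, and E.~Hrushovski removed the last hypothesis.

\begin{theorem}[Hrushovski]\label{hrushovski}
There is an algorithm which computes the Galois group of a linear differential equation over $\overline{\mathbb{Q}}(t)$.
\end{theorem}

\begin{proof}
See \cite{Hr}.
\end{proof}

These algorithms cannot be applied to a vector bundle, because no differential equation is at hand. A stable bundle of degree $0$ need not carry any algebraic connection. On a curve it carries many, but the one that matters is the unitary connection of \cite{NS}, which is defined transcendentally. We prove the following results. In the algorithmic statements $K$ is an algebraic closure of an explicitly given finitely generated field of characteristic $0$, for instance $K=\overline{\mathbb{Q}}$.

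\begin{theorem}\label{mainfinite}
There is an algorithm which, given $X$ and an arbitrary vector bundle $\cE$ on $X$, decides whether $\cE$ is finite.
\end{theorem}

\begin{theorem}\label{maingroup}
There is an algorithm which, given $X$, $\cO_X(1)$, $x$ and an lf-graded bundle $\cE$, computes equations for $G_\cE\subseteq\GL(\cE_x)$.
\end{theorem}

For $k\geq 1$ let $\fh_k(\cE)\subseteq\End(\cE_x)$ be the Lie algebra of all $a$ such that
$$a\otimes1\otimes\dots\otimes1+\dots+1\otimes\dots\otimes1\otimes a$$
commutes with the value at $x$ of every global endomorphism of $\cE^{\otimes k}$.

\begin{theorem}\label{mainlie}
Let $\cE$ be polystable of degree $0$ and of any rank, and put $\fg=\Lie(G_\cE)$.
\begin{enumerate}
\item For $k\geq2$ the Lie algebra $\fh_k(\cE)$ is reductive and contains $\fg$ as an ideal.
\item For $k\geq8$ the Lie algebras $\fg$ and $\fh_k(\cE)$ have the same simple ideals of rank greater than $8$.
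\item For $k\geq1000$ we have $[\fg,\fg]=[\fh_k(\cE),\fh_k(\cE)]$.
\end{enumerate}
\end{theorem}

The point of Theorem \ref{mainlie} is that $k$ does not depend on the rank. The degree bounds for approximations of a linear algebraic group which are used in \cite{Hr} and improved in \cite{AMP} grow at least exponentially with the rank. Those approximations also capture the group of components, which ours does not.

Two ideas in the proofs come from earlier work. The plan of approximating a group from above and treating the remaining torus by relations in a Jacobian is that of \cite{CS} and \cite{Hr}. The recognition of a classical group from its invariants of small degree goes back to M.~Larsen and N.~Katz \cite{Katz}. We use it through the theorem of R.~Guralnick and P.~H.~Tiep \cite{GT}, which depends on the classification of finite simple groups. \medskip

Section \ref{background} collects the facts about lf-graded bundles that we need and fixes our conventions on computations. \medskip

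Section \ref{groups} contains the group theory. We show that a finite group of automorphisms of a simple Lie algebra has an unexpected invariant of degree at most $1000$. From this we deduce Theorem \ref{mainlie}, and also a criterion for a closed subgroup of a connected group to be the whole group. \medskip

In Section \ref{liealgebra} we turn Theorem \ref{mainlie} into a system of linear equations of polynomial size. Examples show that neither the central torus nor the group of components can be found in this way. \medskip

Section \ref{subroutines} provides two subroutines. The first finds a filtration with stable quotients, and the second decides whether given line bundles are independent in the Picard group. \medskip

We prove Theorem \ref{maingroup} in Section \ref{monodromy} and Theorem \ref{mainfinite} in Section \ref{finite}. Both algorithms contain exhaustive enumerations. We prove that they terminate, but we give no bound for their running time.

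\section{Theoretical background -- lf-graded bundles}\label{background}

Reductive groups are allowed to be disconnected. We use repeatedly that, in characteristic $0$, a linear algebraic group with a faithful semisimple representation is reductive, and that all representations of a reductive group are semisimple. The following lemma is known (see \cite{BP}). We include the short proof because we need the description of the subobjects.

\begin{lemma}\label{tannakian}
Let $\cE$ be lf-graded and let $\cF\subseteq\cE$ be a saturated subsheaf of degree $0$. Then $\cF$ and $\cE/\cF$ are lf-graded vector bundles. The lf-graded bundles form a neutral Tannakian category with fiber functor $\cE\mapsto\cE_x$.
\end{lemma}

\begin{proof}
Let $(\cE_i)$ be a filtration as in the definition; it shows that $\cE$ is semistable. Assume $\cF\neq0$ and choose a saturated subsheaf $\cF_1\subseteq\cF$ of degree $0$ and of minimal positive rank. It is stable and reflexive. Let $i$ be minimal with $\cF_1\subseteq\cE_i$. The map $\cF_1\to\cE_i/\cE_{i-1}$ is a nonzero map between stable sheaves of degree $0$. Hence it is an isomorphism in codimension $1$, and by reflexivity it is an isomorphism. So $\cE_i=\cE_{i-1}\oplus\cF_1$, and $\cE/\cF_1$ is lf-graded. Induction on the rank, applied to $\cF/\cF_1\subseteq\cE/\cF_1$, gives the first assertion.

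Let $\varphi:\cE\to\cE'$ be a morphism of lf-graded bundles. By semistability its kernel, its image and the saturation of its image have degree $0$. By the first assertion all three are lf-graded bundles. An inclusion of vector bundles of the same rank and degree is an isomorphism, so the image is saturated and the cokernel is lf-graded. Hence the category is abelian, and $\cE\mapsto\cE_x$ is exact and faithful. The category is closed under duals. It is closed under tensor products because a tensor product of stable bundles is polystable \cite[Theorem 3.2.11]{HL}.
\end{proof}

Fix an lf-graded bundle $\cE$ and write $V=\cE_x$ and $G=G_\cE$. By a \emph{tensor construction} $T$ we mean a finite direct sum of functors $V\mapsto V^{\otimes a}\otimes(V^*)^{\otimes b}$. We use the following standard facts; see \cite[I.3.1 and II.2]{DMOS}.

\begin{enumerate}
\item[(T1)] There is an exact tensor functor $W\mapsto\cE(W)$ from finite-dimensional $G$-modules to lf-graded bundles with $\cE(V)=\cE$ and $\cE(W)_x=W$. Evaluation at $x$ identifies $\Hom(\cE(W),\cE(W'))$ with $\Hom_G(W,W')$. In particular $H^0(X,\cE(W))=W^G$.
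\item[(T2)] The subbundles of degree $0$ of $\cE(W)$ correspond bijectively to the $G$-submodules of $W$. Hence $\cE(W)$ is stable if and only if $W$ is simple, and $G$ is reductive if $\cE$ is polystable.
\item[(T3)] Every closed subgroup $H\subseteq\GL(V)$ is the stabilizer of a subspace of some $T(V)$. Every finite-dimensional $H$-module is a subquotient of some $T(V)$.
\end{enumerate}

\begin{lemma}\label{covering}
Let $A\cong K^m$ be an algebra on which $G$ acts by automorphisms. Then $\pi:Y=\Spec\cE(A)\to X$ is finite \'etale of degree $m$. It is connected if and only if $A^G=K$. If $M$ is a finite $A$-module with a compatible $G$-action, then $\cE(M)=\pi_*\cF$ for a vector bundle $\cF$ on $Y$. The fibers of $\cF$ at the points above $x$ are the $m$ components of $M$.
\end{lemma}

\begin{proof}
By (T1), $\cA=\cE(A)$ is a commutative $\cO_X$-algebra. Its trace form $\cA\to\cA^*$ is a morphism of lf-graded bundles which is bijective at $x$. So it is an isomorphism, and $\pi$ is \'etale. Moreover $H^0(Y,\cO_Y)=A^G$. The $\cA$-module $\cE(M)$ is of the form $\pi_*\cF$. Since $\pi$ is finite \'etale, $\cF$ is a direct summand of $\pi^*\pi_*\cF$ and hence locally free. The last assertion is clear.
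\end{proof}

\begin{remark}\label{conventions}
Varieties are given by homogeneous equations and coherent sheaves by presentations of graded modules. With Gr\"obner bases one computes kernels, cokernels, tensor operations, spaces of global homomorphisms and Hilbert polynomials, and one tests smoothness and local freeness. Hilbert polynomials and Euler characteristics yield degrees and intersection numbers of line bundles.

Since $K$ is countable, we can list all subsheaves of a given sheaf, all curves in $X$, and so on. To find an object \emph{by enumeration} means to run through such a list until a decidable condition holds. This terminates whenever an object of the required kind exists.

For a linear algebraic group given by equations, one can compute the connected components, the Lie algebra, the unipotent radical and a Levi subgroup; see \cite{dG}.
\end{remark}

\section{Invariants of bounded degree}\label{groups}

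We need two results on finite linear groups. We state the first one only in the range that we use.

\begin{theorem}[Guralnick--Tiep]\label{gt}
Let $N$ be a vector space of dimension at least $10$, and let $\mathcal{G}$ be one of the groups $\GL(N)$, $\mathrm{O}(N)$, $\Sp(N)$. Then every finite subgroup $\Gamma\subset\mathcal{G}$ satisfies
$$\dim\End_\Gamma(N^{\otimes4})>\dim\End_{\mathcal{G}}(N^{\otimes4}).$$
\end{theorem}

\begin{proof}
This is contained in \cite[Theorem 1.4]{GT}.
\end{proof}

\begin{theorem}[Feit--Thompson, It\^o]\label{ft}
Let $\Gamma\subset\GL_d(K)$ be a finite group and let $p>2d+1$ be a prime. Then $p$ does not divide the dimension of any simple $\Gamma$-module.
\end{theorem}

\begin{proof}
By \cite{FT} the Sylow $p$-subgroup of $\Gamma$ is abelian and normal. The dimension of a simple module divides the index of every abelian normal subgroup \cite[Theorem 6.15]{Isaacs}.
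\end{proof}

\begin{proposition}\label{extrainvariant}
Let $\fs$ be a simple Lie algebra and $\Gamma\subset\Aut(\fs)$ a finite group. Then for some $j\leq1000$ there is a tensor in $\fs^{\otimes j}$ which is fixed by $\Gamma$ but not annihilated by $\fs$. If the rank of $\fs$ is greater than $8$, one can take $j\leq8$.
\end{proposition}

\begin{proof}
Suppose first that the rank is at most $8$. Then $\dim\fs\leq248$, so Theorem \ref{ft} applies to $\Gamma$ with the prime $p=499$. Let $\theta$ be the highest root and $\rho$ half the sum of the positive roots. For every positive root $\alpha$ we have $1\leq\langle\rho,\alpha^\vee\rangle\leq29$. Choose $1\leq i\leq498$ with
$$2i+\langle\rho,\theta^\vee\rangle\equiv0\pmod p.$$
Let $M\subseteq\fs^{\otimes i}$ be the simple $\fs$-submodule of highest weight $i\theta$. It occurs with multiplicity one, and both $M$ and its unique $\fs$-stable complement are stable under $\Aut(\fs)$. In Weyl's formula
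$$\dim M=\prod_{\alpha>0}\frac{\langle i\theta+\rho,\alpha^\vee\rangle}{\langle\rho,\alpha^\vee\rangle}$$
the numerator for $\alpha=\theta$ is divisible by $p$, and no denominator is. So $p$ divides $\dim M$, and $M$ is not a simple $\Gamma$-module. Take a $\Gamma$-linear projector onto a proper nonzero submodule of $M$ and extend it by zero on the complement. By Schur's lemma it does not commute with $\fs$. The Killing form identifies $\End(\fs^{\otimes i})$ with $\fs^{\otimes2i}$ as an $\Aut(\fs)$-module, and $2i\leq1000$.

If the rank is greater than $8$, then $\fs$ is one of $\mathfrak{so}(N)$, $\mathfrak{sp}(N)$, $\mathfrak{sl}(N)$ with $\dim N\geq10$. In the first two cases $\Aut(\fs)=\mathcal{G}/\{\pm1\}$, where $\mathcal{G}=\mathrm{O}(N)$ or $\Sp(N)$. Theorem \ref{gt}, applied to the preimage of $\Gamma$, gives an element of $\End(N)^{\otimes4}\cong N^{\otimes8}$ which is fixed by $\Gamma$ but not by $\mathcal{G}$. Since $\dim N>8$, the groups $\mathcal{G}$ and $\mathcal{G}^\circ$ have the same invariants in $N^{\otimes8}$. So this element is not annihilated by $\fs$.

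We have $\End(N)=K\oplus\fs\oplus N'$, where $N'$ is the simple module of self-adjoint endomorphisms of trace $0$. The square of a general element of $\fs$ is self-adjoint and not a scalar. Hence multiplication gives a surjection of $\Aut(\fs)$-modules
$$K\oplus\fs\oplus\fs^{\otimes2}\longrightarrow\End(N),$$
and this surjection splits. Thus $\End(N)^{\otimes4}$ embeds into a direct sum of modules $\fs^{\otimes j}$ with $j\leq8$. One of the components of our element has the required property.

Finally let $\fs=\mathfrak{sl}(N)$. The group $\Gamma_0=\Gamma\cap\PGL(N)$ has index at most $2$ in $\Gamma$, and $\End(N)=K\oplus\fs$. Apply Theorem \ref{gt} to the preimage of $\Gamma_0$ in $\SL(N)$. For some $j\leq4$ we obtain a tensor $w\in\fs^{\otimes j}$ which is fixed by $\Gamma_0$ and not annihilated by $\fs$. The projection onto the $\fs$-invariants commutes with $\Aut(\fs)$, so we may assume that $w$ lies in its kernel. If $\Gamma=\Gamma_0$ we are done. Otherwise pick $\sigma\in\Gamma\setminus\Gamma_0$. The tensor $w+\sigma w$ is fixed by $\Gamma$ and lies in the same kernel, so we are done unless it is zero. If $\sigma w=-w$, then $w\otimes w\in\fs^{\otimes2j}$ is fixed by $\Gamma$. It is not annihilated by $\fs$, because $aw\otimes w+w\otimes aw=0$ implies $aw=0$.
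\end{proof}

\begin{theorem}\label{closure}
Let $G\subseteq\GL(V)$ be a reductive group with Lie algebra $\fg$, and put $\fe=\End(V)$. For $k\geq2$ let $H\subseteq\GL(V)$ be the group which fixes every element of $(\fe^{\otimes k})^G$, and let $\fh$ be its Lie algebra. Then $H$ is reductive and $\fg$ is an ideal of $\fh$. A simple ideal $\fs$ of $\fh$ is contained in $\fg$ if $k\geq1000$, or if $k\geq8$ and the rank of $\fs$ is greater than $8$.
\end{theorem}

\begin{proof}
Clearly $G\subseteq H$. Tensoring with copies of $\mathrm{id}_V$ embeds $\fe^{\otimes j}$ into $\fe^{\otimes k}$, so
\begin{equation}\label{sameinvariants}
(\fe^{\otimes j})^G=(\fe^{\otimes j})^H\qquad\text{for }j\leq k.
\end{equation}
For $j=1$ and $j=2$ this says that $\End_G(V)=\End_H(V)$ and $\End_G(\fe)=\End_H(\fe)$. Every $G$-submodule of $V$ or of $\fe$ is the image of a $G$-linear projector, and is therefore stable under $H$. It follows that $V$ is a semisimple $H$-module, so $H$ is reductive. It also follows that $\fg\subseteq\fe$ is stable under $H$, so $\fg$ is an ideal of $\fh$.

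Let $\fs$ be a simple ideal of $\fh$ which is not contained in $\fg$. Then $[\fg,\fs]\subseteq\fg\cap\fs=0$. The group $G$ permutes the simple ideals of $\fh$. The stabilizer $G_1$ of $\fs$ has finite index in $G$, and it acts on $\fs$ through a finite group because its Lie algebra acts trivially. Under either hypothesis on $k$, Proposition \ref{extrainvariant} gives $j\leq k$ and a tensor $w\in\fs^{\otimes j}$ which is fixed by $G_1$ and not annihilated by $\fs$. The tensor
$$\widetilde w=\sum_{g\in G/G_1}gw\in\fe^{\otimes j}$$
is fixed by $G$. By \eqref{sameinvariants} it is fixed by $H$, and hence annihilated by $\fs$. For $g\notin G_1$ the ideals $g\fs g^{-1}$ and $\fs$ commute, so $\fs$ annihilates $gw$. Therefore $\fs$ annihilates $w$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainlie}]
The group $G_\cE$ is reductive by (T2). By (T1), the values at $x$ of the endomorphisms of $\cE^{\otimes k}$ form the space $(\fe^{\otimes k})^{G_\cE}$. So $\fh_k(\cE)$ is the Lie algebra $\fh$ of Theorem \ref{closure}. This gives (1) and (2). For $k\geq1000$ the semisimple Lie algebra $[\fh,\fh]$ is contained in $\fg$, which gives (3).
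\end{proof}

We next treat groups which need not be reductive. Let $B$ be a connected linear algebraic group with unipotent radical $U$ and a Levi subgroup $L$. Let $\fs$ be the Lie algebra of the adjoint group $L/Z(L)$, viewed as a $B$-module. The vector group $\overline U=U/[U,U]$ is a $B$-module on which $U$ acts trivially. We let $B$ act on $\widetilde U=\overline U\oplus K$ through its quotient $B/[U,U]=\overline U\rtimes L$, by the formula
$$(u,l)\cdot(v,t)=(lv+tu,\,t).$$
Define the \emph{test module}
$$W_B=\Hom(\widetilde U,\overline U)\oplus\bigoplus_{j=1}^{1000}\fs^{\otimes j}.$$

\begin{proposition}\label{criterion}
Let $G'\subseteq B$ be a closed subgroup whose image in $B/U$ is reductive. Then $G'=B$ if and only if the following two conditions hold.
\begin{enumerate}
\item $(W_B)^{G'}=(W_B)^B$.
\item No nontrivial character of $B$ is trivial on $G'$.
\end{enumerate}
\end{proposition}

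\begin{proof}
The conditions are obviously necessary. Assume that they hold, and identify $B/U$ with $L$.

Let $R$ be the image of $G'$ in $L/Z(L)$. It is reductive, and (1) gives $\End_R(\fs)=\End_B(\fs)$. As in the previous proof, $\Lie(R)$ is therefore an ideal of $\fs$. If a simple ideal of $\fs$ were not contained in $\Lie(R)$, then $R$ would act on it through a finite group, and Proposition \ref{extrainvariant} would contradict (1). So $R=L/Z(L)$. Taking commutators, we see that the image of $G'$ in $L$ contains $[L,L]$. By (2), $G'$ also maps onto the torus $L/[L,L]$. Hence $G'$ maps onto $L$.

Let $G''$ be the image of $G'$ in $\overline U\rtimes L$, and put $U'=G''\cap\overline U$. This is a closed subgroup of a vector group, hence a linear subspace, and it is stable under $L$. Suppose that $U'\neq\overline U$. The group $G'$ acts on $\widetilde U/U'$ through the reductive group $G''/U'\cong L$. So there is a $G'$-linear retraction $\widetilde U/U'\to\overline U/U'$. Composing it with an $L$-linear embedding $\overline U/U'\to\overline U$, we obtain a $G'$-linear map $\varphi:\widetilde U\to\overline U$ which does not vanish on $\overline U$. By (1) the map $\varphi$ is $B$-linear. But then, for all $u\in\overline U$,
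$$\varphi(u,0)=\varphi\bigl(u\cdot(0,1)\bigr)-\varphi(0,1)=0,$$
which is a contradiction. Hence $G'\,[U,U]=B$, and $G'\cap U$ maps onto $U/[U,U]$. Since $U$ is nilpotent, this implies $U\subseteq G'$, and so $G'=B$.
\end{proof}

\section{The Lie algebra algorithm}\label{liealgebra}

By a \emph{presentation} of a vector bundle $\cE$ we mean an exact sequence
\begin{equation}\label{presentation}
\cP_1\stackrel{\alpha}{\longrightarrow}\cP_0\stackrel{\gamma}{\longrightarrow}\cQ_0\stackrel{\beta}{\longrightarrow}\cQ_1
\end{equation}
of direct sums of line bundles $\cO_X(d)$, in which $\gamma$ has constant rank and image $\cE$. One obtains it by resolving $\cE$ and $\cE^*$ for two steps and dualizing the second resolution. Its \emph{size} is the maximum of the four ranks and of the numbers $|d|$ which occur.

For $1\leq i\leq k$ let $\alpha_i$ be the map to $\cP_0^{\otimes k}$ which is $\alpha$ in the $i$th factor and the identity in the others. Define the maps $\beta_i$ on $\cQ_0^{\otimes k}$ in the same way. The description of $\cE^{\otimes k}$ as a kernel in the next proof is given for kernel bundles on $\PP^N$ in \cite[Proposition 4.1]{KK}.

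\begin{lemma}\label{endomorphisms}
We have
$$\End(\cE^{\otimes k})=\{\varphi\in\Hom(\cP_0^{\otimes k},\cQ_0^{\otimes k}):\ \varphi\alpha_i=0\text{ and }\beta_i\varphi=0\text{ for all }i\}.$$
\end{lemma}

\begin{proof}
By right exactness of the tensor product, $\cE^{\otimes k}$ is the quotient of $\cP_0^{\otimes k}$ by the images of the $\alpha_i$. Since $\cE$, $\cQ_0$ and $\cQ_1$ are locally free, induction on $i$ gives
$$\ker\beta_1\cap\dots\cap\ker\beta_i=\cE^{\otimes i}\otimes\cQ_0^{\otimes(k-i)}.$$
For $i=k$ this yields the assertion.
\end{proof}

\begin{algorithm}[Semisimple part of the Lie algebra]\label{liealgorithm}
\mbox{}

\smallskip
\noindent\underline{Input:} A presentation \eqref{presentation} of a polystable bundle $\cE$ of degree $0$.

\smallskip
\noindent\underline{Output:} A basis of $[\fg,\fg]$, where $\fg=\Lie(G_\cE)$.

\begin{enumerate}
\item Put $k=1000$ and compute the image $V$ of $\gamma(x)$.
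\item Solve the linear equations of Lemma \ref{endomorphisms}.
\item Evaluate a basis of the solutions at $x$. This gives endomorphisms of $V^{\otimes k}$.
\item Solve the linear equations which define $\fh=\fh_k(\cE)$.
\item Return a basis of $[\fh,\fh]$.
\end{enumerate}
\end{algorithm}

\begin{corollary}\label{polynomial}
Algorithm \ref{liealgorithm} is correct. For fixed $X$, $\cO_X(1)$ and $x$, the number of field operations is bounded by a polynomial in the size of the presentation. If $X$ is simply connected and $\Pic(X)\cong\ZZ$, then $G_\cE$ is connected and the output is its Lie algebra.
\end{corollary}

\begin{proof}
Correctness is Theorem \ref{mainlie}(3). Let $s$ be the size. The unknowns and the equations in step (2) lie in direct sums of at most $2ks^{2k}$ spaces $H^0(X,\cO_X(d))$ with $|d|\leq2ks$. These spaces have dimension $O(s^{\dim X})$. They are graded pieces of a fixed finitely generated algebra, so bases and multiplication tables for them are obtained by linear algebra of polynomial size. The remaining steps are linear algebra on $V^{\otimes k}$, and $\dim V\leq s$.

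If $X$ is simply connected, apply Lemma \ref{covering} to the algebra of functions on $G_\cE/G_\cE^\circ$. It shows that $G_\cE$ is connected. A character of $G_\cE$ gives a line bundle of degree $0$, which is trivial if $\Pic(X)\cong\ZZ$. So the reductive group $G_\cE$ is semisimple. For $X=\PP^N$ this is \cite[Lemma 5.2]{KK}.
\end{proof}

\begin{example}\label{sharp}
Let $X$ be a curve of genus at least $2$.
\begin{enumerate}
\item The binary icosahedral group $\Gamma\subset\SL_2$ is a quotient of the fundamental group of $X$, so it is the monodromy group of a finite bundle $\cE$ of rank $2$. It has no invariant binary form of positive degree less than $12$. Hence $\fh_k(\cE)=\mathfrak{gl}_2$ for $k\leq5$, whereas $\fg=0$. So the constant $1000$ cannot be replaced by a number less than $6$. We have not tried to find the best value.
\item Let $\cE=\cO_X\oplus\cL$ with $\deg\cL=0$. Then $\fh_k(\cE)$ is the algebra of diagonal matrices whenever the order of $\cL$ exceeds $k$, whether this order is finite or not. So no fixed $k$ determines the center of $\fg$.
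\item Let $\cE$ be the direct image of the structure sheaf under an \'etale covering of degree $r\geq2k+2$ whose group is alternating or symmetric. Both groups are $2k$-transitive, so they have the same commutant in $\End(V^{\otimes k})$. Thus no fixed $k$ determines the group of components.
\end{enumerate}
\end{example}

\section{Stable filtrations and independence of line bundles}\label{subroutines}

The first subroutine rests on the usual method of detecting subbundles by sections of exterior powers, as in Hoppe's criterion \cite{Hoppe}.

\begin{lemma}\label{curvestability}
One can decide whether a vector bundle $\cF$ of degree $0$ and rank $r$ on a connected smooth projective curve $C$ is stable, and whether it is semistable.
\end{lemma}

\begin{proof}
Let $g$ be the genus and choose $c\in C(K)$. For $0<q<r$ consider the nonzero sections
$$\sigma\in H^0\bigl(C,(\textstyle\bigwedge^q\cF)(gc)\bigr)$$
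which are decomposable at the generic point. Such a section determines a subbundle $\cF'\subset\cF$ of rank $q$. It is a section of $(\det\cF')(gc)$, so its divisor of zeros has degree $\deg\cF'+g$. Conversely, if $\cF'$ is a subbundle of rank $q$ with $\deg\cF'\geq0$, then $(\det\cF')(gc)$ has a nonzero section by Riemann--Roch.

Hence $\cF$ is stable if and only if no such $\sigma$ has at least $g$ zeros, and semistable if and only if no such $\sigma$ has at least $g+1$ zeros. Zeros are counted with multiplicity. Decomposability is expressed by the Pl\"ucker equations. Vanishing on $c_1+\dots+c_e$ is an explicit closed condition on $([\sigma],c_1,\dots,c_e)$. So we only have to test whether certain explicit projective schemes are empty.
\end{proof}

\begin{corollary}\label{filtration}
Given an lf-graded bundle $\cE$ on $X$, one can compute a filtration of $\cE$ by subbundles with stable quotients of degree $0$.
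\end{corollary}

\begin{proof}
A bundle on $X$ is stable if and only if its restriction to some smooth curve, cut out by divisors in multiples of $\cO_X(1)$, is stable. One direction is the restriction theorem of Mehta and Ramanathan \cite[Theorem 7.2.8]{HL}. For the other, stability on one such curve implies stability on the general one by openness, and a destabilizing subsheaf would destabilize the restriction to the general curve. We therefore enumerate filtrations by subbundles of degree $0$, together with one such curve for each quotient, and apply Lemma \ref{curvestability}.
\end{proof}

\begin{proposition}\label{independence}
Let $Y$ be a connected smooth projective variety with an ample line bundle $\cO_Y(1)$, and let $\cL_1,\dots,\cL_m$ be line bundles of degree $0$. One can decide whether they are $\ZZ$-linearly independent in $\Pic(Y)$.
\end{proposition}

\begin{proof}
A line bundle of degree $0$ is trivial if and only if it has a nonzero section. So a relation, if there is one, is found by enumeration. It suffices to describe a second procedure which terminates exactly when the bundles are independent, and to run the two procedures in parallel.

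Suppose that $n=\dim Y\geq2$. By the Hodge index theorem, the form $(\cL\cdot\cL'\cdot\cO_Y(1)^{n-2})$ is negative semidefinite on line bundles of degree $0$, and its null vectors are the numerically trivial bundles. So the kernel $\Lambda\subseteq\ZZ^m$ of the Gram matrix of the $\cL_i$ consists of the numerically trivial combinations. It contains every relation. Passing to a basis of $\Lambda$, we may assume that all $\cL_i$ are numerically trivial.

Let $C\subset Y$ be a smooth complete intersection of very ample divisors of dimension $1$. A numerically trivial bundle has a power in $\Pic^0(Y)$, and $\Pic^0(Y)\to\Pic^0(C)$ has finite kernel by the Lefschetz theorem. Hence the $\cL_i$ are independent if and only if their restrictions to $C$ are. We may therefore assume that $Y=C$ is a curve, say of genus $g$.

Choose a finitely generated field $K_0$ with algebraic closure $K$ over which $C$ and the $\cL_i$ are defined. Let $M\subseteq\Pic^0(C)$ be the group of classes invariant under the Galois group of $K/K_0$, written additively. It is the group of $K_0$-points of the Jacobian, so it is finitely generated by \cite{LN}. For a prime $\ell$ consider the following condition.
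\begin{enumerate}
\item[$(*_\ell)$] $M$ has no element of order $\ell$, and $\sum a_i\cL_i\notin\ell M$ for all $(a_i)\in\{0,\dots,\ell-1\}^m\setminus\{0\}$.
\end{enumerate}
This condition is decidable. Indeed, a class of degree $0$ has exactly $\ell^{2g}$ preimages under multiplication by $\ell$. We find divisors representing all of them by enumeration. For each one we test whether it is linearly equivalent to its finitely many conjugates over $K_0$.

If $(*_\ell)$ holds, the $\cL_i$ are independent: a nontrivial relation could be divided by $\ell$ until some coefficient is prime to $\ell$, and it would then violate the second part of $(*_\ell)$. Conversely, if the $\cL_i$ are independent, then $(*_\ell)$ holds for every $\ell$ such that neither $M$ nor $M/\sum\ZZ\cL_i$ has $\ell$-torsion. This excludes only finitely many primes. So the second procedure tests $(*_\ell)$ for $\ell=2,3,5,\dots$.
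\end{proof}

\section{The monodromy algorithm}\label{monodromy}

Let $\cE$ be lf-graded, and write again $V=\cE_x$ and $G=G_\cE$. Fix a filtration $(\cE_i)$ with stable quotients of degree $0$, and let $(V_i)$ be the corresponding flag in $V$. By an \emph{upper bound} we mean a closed subgroup $H\subseteq\GL(V)$, given by equations, which contains $G$ and stabilizes this flag.

\begin{lemma}\label{associated}
Given an upper bound $H$ and a finite-dimensional $H$-module $W$, one can compute the bundle $\cE(W)$ together with the identification $\cE(W)_x=W$. Given an $H$-linear map $W\to W'$, one can compute the morphism $\cE(W)\to\cE(W')$.
\end{lemma}

\begin{proof}
Enumerate the tensor constructions $T$, the pairs $\cF_2\subseteq\cF_1\subseteq T(\cE)$ of subbundles of degree $0$, and the linear isomorphisms $(\cF_1/\cF_2)_x\to W$. Stop when the fibers of $\cF_1$ and $\cF_2$ at $x$ are stable under $H$ and the isomorphism is $H$-linear. These conditions are decidable.

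Such data exist. By (T3), $W$ is a quotient $W_1/W_2$ of $H$-submodules of some $T(V)$. These are also $G$-submodules, so by (T2) they are the fibers of subbundles of degree $0$. When the enumeration stops we have $\cE(W)\cong\cF_1/\cF_2$. For the second assertion compute $\Hom(\cE(W),\cE(W'))$ and pick the unique element with the prescribed value at $x$.
\end{proof}

The next result is the stopping rule.

\begin{proposition}\label{test}
Given an upper bound $H$, one can decide whether $G=H$.
\end{proposition}

\begin{proof}
Put $B=H^\circ$ and $G'=G\cap B$, and let $U$ be the unipotent radical of $B$. The modules $V_i/V_{i-1}$ are simple for $G$, and hence for $H$. So the images of $G$ and $H$ in $\prod_i\GL(V_i/V_{i-1})$ are reductive. The kernel of the action of $H$ is a unipotent normal subgroup with reductive quotient, so it equals $U$. Since $G'$ has finite index in $G$, its image in $B/U$ is reductive. Thus Proposition \ref{criterion} applies to $G'\subseteq B$.

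For a $B$-module $W$ let $\Ind W=\bigoplus_{h\in H/B}h\otimes W$ be the induced $H$-module. Then $A=\Ind K$ is the algebra of functions on $H/B$. By (T1), the number $h^0(\cE(A))$ is the number of $G$-orbits in $H/B$, and by Lemma \ref{associated} we can compute it. If it is not $1$, then $G\neq H$. So assume from now on that $GB=H$. We have to decide whether $G'=B$.

As a $G$-module, $\Ind W$ is now induced from $G'$. Hence
\begin{equation}\label{induced}
h^0\bigl(X,\cE(\Ind W)\bigr)=\dim W^{G'}.
\end{equation}
Applying this to $W=W_B$ and comparing with $\dim(W_B)^B$, we decide condition (1) of Proposition \ref{criterion}.

It remains to decide condition (2). By Lemma \ref{covering}, $\pi:Y=\Spec\cE(A)\to X$ is a connected finite \'etale covering. We polarize $Y$ by $\pi^*\cO_X(1)$. For a character $\chi$ of $B$, the module $\Ind\chi$ is free of rank one over $A$. So
$$\cE(\Ind\chi)=\pi_*\cL_\chi$$
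for a line bundle $\cL_\chi$ on $Y$. By Lemma \ref{associated} we can compute the algebra $\cE(A)$ and this module over it, and hence $Y$ and $\cL_\chi$. The bundle $\cL_\chi$ has degree $0$, because its norm is $\det(\pi_*\cL_\chi)\otimes\det(\pi_*\cO_Y)^{-1}$.

Componentwise multiplication $\Ind\chi\otimes\Ind\psi\to\Ind(\chi\psi)$ is $H$-linear, $A$-bilinear and surjective. It induces a surjection $\cL_\chi\otimes\cL_\psi\to\cL_{\chi\psi}$, which must be an isomorphism. So $\chi\mapsto\cL_\chi$ is a homomorphism from the character group of $B$ to $\Pic(Y)$. By \eqref{induced}, the bundle $\cL_\chi$ has a nonzero section, that is, it is trivial, if and only if $\chi$ is trivial on $G'$. Therefore condition (2) says that this homomorphism is injective.

The character group of $B$ is free abelian, and its rank $m$ is the dimension of the center of a Levi subgroup. Find by enumeration $m$ characters $\chi_1,\dots,\chi_m$ with linearly independent differentials. They generate a subgroup of finite index. So condition (2) holds if and only if $\cL_{\chi_1},\dots,\cL_{\chi_m}$ are independent, and Proposition \ref{independence} decides this.
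\end{proof}

\begin{algorithm}[Monodromy group]\label{groupalgorithm}
\mbox{}

\smallskip
\noindent\underline{Input:} A connected smooth projective variety $X\subseteq\PP^N$, a point $x\in X(K)$ and an lf-graded bundle $\cE$.

\smallskip
\noindent\underline{Output:} Equations for $G_\cE\subseteq\GL(\cE_x)$.

\begin{enumerate}
\item Compute a filtration of $\cE$ with stable quotients of degree $0$ (Corollary \ref{filtration}). Let $H$ be the stabilizer of the corresponding flag in $\cE_x$.
\item Start a list of all pairs $(T,\cF)$, where $T$ is a tensor construction and $\cF\subseteq T(\cE)$ is a subbundle of degree $0$.
\item Decide whether $G_\cE=H$ (Proposition \ref{test}). If so, return $H$.
\item Take the next pair $(T,\cF)$, replace $H$ by the stabilizer of $\cF_x$ in $H$, and repeat from step (3).
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem \ref{maingroup}]
By (T2), each group $H$ which occurs in Algorithm \ref{groupalgorithm} is an upper bound. So step (3) can always be carried out, and the output is correct. By (T3), $G_\cE$ is the stabilizer of a subspace of some $T(V)$. This subspace is a $G_\cE$-submodule, so it is the fiber of a subbundle $\cF\subseteq T(\cE)$ of degree $0$. Once the pair $(T,\cF)$ has been treated we have $H=G_\cE$, and the algorithm stops.
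\end{proof}

\begin{remark}
Let $K\subset\mathbb{C}$ and let $\cE$ be stable of degree $0$. By \cite[Theorem 3.1]{Biswas}, $G_\cE(\mathbb{C})$ is the Zariski closure of the holonomy group of the Hermite--Einstein connection. On a curve this holonomy group is the image of the Narasimhan--Seshadri representation. Its topological closure is therefore a maximal compact subgroup of $G_\cE(\mathbb{C})$. So Algorithm \ref{groupalgorithm} determines this compact group up to conjugacy, without computing the connection.
\end{remark}

\section{Deciding whether a vector bundle is finite}\label{finite}

\begin{proof}[Proof of Theorem \ref{mainfinite}]
Let $n=\dim X$. Choose a smooth curve $C\subseteq X$ cut out by hyperplanes, with $C=X$ if $n=1$. We test the following conditions.
\begin{enumerate}
\item $\deg\cE=0$ and, if $n\geq2$, $\ch_2(\cE)\cdot\cO_X(1)^{n-2}=0$.
\item $\cE|_C$ is semistable.
\end{enumerate}
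By Riemann--Roch, the numbers in (1) can be read off from the Hilbert polynomials of $\cE$, $\cE^*$ and $\cO_X$. Condition (2) is decided by Lemma \ref{curvestability}. A bundle which becomes trivial on a finite \'etale covering satisfies both conditions. So if one of them fails, $\cE$ is not finite.

Suppose that both hold. As in the proof of Corollary \ref{filtration}, condition (2) implies that $\cE$ is semistable. A semistable vector bundle which satisfies (1) is an iterated extension of stable vector bundles of degree $0$; see \cite[Theorem 2]{Simpson} or \cite[Theorem 4.1]{Langer11}. Thus $\cE$ is lf-graded, and Algorithm \ref{groupalgorithm} computes $G_\cE$. By Theorem \ref{nori}, $\cE$ is finite if and only if $\dim G_\cE=0$.
\end{proof}

For a polystable bundle one does not need the whole group. Linear algebra of polynomial size reduces the question to a single line bundle on a covering of small degree.

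\begin{proposition}\label{reduction}
Let $\cE$ be polystable of degree $0$ and rank $r$, and put $\fh=\fh_{1000}(\cE)$.
\begin{enumerate}
\item If $\fh$ is not abelian, then $\cE$ is not finite.
\item If $\fh$ is abelian, let $A\subseteq\End(\cE_x)$ be the algebra which it generates. Then $\pi:Y=\Spec\cE(A)\to X$ is finite \'etale of degree at most $r$, and $\cE=\pi_*\cF$ for a vector bundle $\cF$ on $Y$. The bundle $\cE$ is finite if and only if $\det\cF$ has finite order.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $G=G_\cE$ and let $H\supseteq G$ be the reductive group of Theorem \ref{closure}. If $\fh$ is not abelian, then $\Lie(G)\neq0$ by Theorem \ref{mainlie}. This proves (1).

If $\fh$ is abelian, then $H^\circ$ is a torus. Let $V=\bigoplus_\lambda V_\lambda$ be the decomposition into its weight spaces. The algebra $A$ is spanned by the projectors onto the $V_\lambda$, and it is normalized by $G$. So Lemma \ref{covering} gives $Y$ and $\cF$.

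Exterior and tensor powers over $\cE(A)$ are cokernels of maps built from the module structure. Hence they are compatible with the exact tensor functor of (T1). Treating each $G$-orbit of weights separately, we obtain for all $m\geq1$
$$\pi_*\bigl((\det\cF)^{\otimes m}\bigr)=\cE(D_m),\qquad D_m=\bigoplus_\lambda(\det V_\lambda)^{\otimes m}.$$
In particular $\det\cF$ has degree $0$ on every component of $Y$. So $(\det\cF)^{\otimes m}$ is trivial if and only if $D_m$ contains a $G$-invariant vector whose components are all nonzero.

If $G$ is finite, such a vector exists for $m=|G|$, because the stabilizer of $\lambda$ then acts trivially on $(\det V_\lambda)^{\otimes m}$. Conversely, suppose that such a vector exists for some $m$. The group $G^\circ\subseteq H^\circ$ acts on $V_\lambda$ by the character $\lambda$, and $\lambda^{m\dim V_\lambda}$ is trivial on $G^\circ$. Since $G^\circ$ is connected, every $\lambda$ is trivial on it. So $G^\circ$ is trivial and $G$ is finite.
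\end{proof}

Our proofs use characteristic $0$ throughout. In characteristic $p$ the natural analogue is the following question, which we leave open.

\begin{question}
Let $C$ be a smooth projective curve over $\mathbb{F}_p(t)$. Can one decide whether a given vector bundle on $C$ becomes trivial on a finite \'etale covering of $C\otimes\overline{\mathbb{F}_p(t)}$?
\end{question}

\end{document}
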